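# Chromatic roots of plane triangulations are dense up to four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the real chromatic roots of 4-connected plane triangulations are dense in $[2.6778\ldots,4]$. This completes the proof of Thomassen's conjecture that the chromatic roots of planar graphs are dense in $[32/27,4]$. It also shows that the property Beraha conjectured for the numbers $4\cos^2(\pi/n)$ holds for every real number in $[3,4]$.

We prove the conjecture of Perrett and Thomassen that Tutte's golden value $(5+\sqrt5)/2$ is the only number below 4 at which all planar chromatic polynomials are positive. Both results follow from a universality theorem: the colouring vectors of triangulated quadrilaterals approximate every direction in $\mathbb R^3$. By a separate argument we prove the Birkhoff–Lewis conjecture for bipartite planar graphs.

## 1. Introduction

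Graphs are finite and simple, except for planar duals. We write $P(G,q)$ for the chromatic polynomial. Let $\varphi=(1+\sqrt5)/2$, and let $B_n=4\cos^2(\pi/n)$ be the Beraha numbers, so that $B_5=\varphi+1$ and $B_{10}=\varphi+2$. Let
$$w=2.6778146\ldots$$
be the real root of $q^3-9q^2+30q-35$.

### Previous results

Birkhoff and Lewis [BL] proved that $P(G,q)>0$ for planar $G$ and real $q\ge5$, and conjectured the same for $q\ge4$. Below 4, the following was known; see [J2] for a survey.

**Planar graphs.** The only chromatic roots in $(-\infty,32/27]$ are 0 and 1 (Jackson [J1]). Thomassen [Th] proved that the chromatic roots of planar graphs are dense in $[32/27,3]$, and conjectured that they are dense in $[32/27,4]$.

Perrett and Thomassen [PT] proved this outside a small interval around $\varphi+2$. The obstruction is Tutte's theorem that $P(G,\varphi+2)>0$ for every planar graph (see [Tu, PT]). They conjectured that no other number below 4 has this property.

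**Triangulations.** Here the roots are more constrained. There are none in $(1,2)$ or in $(2,2.5466\ldots)$ [BL, W]. Woodall [W] conjectured that there are none in $(w,3)$ either, but individual counterexamples were later found by Woodall and by Shrock and Xu (see [SX]). Royle [R] constructed triangulations with roots tending to 4.

Beraha conjectured that triangulations have real roots arbitrarily close to each $B_n$. Mactabi [M] recently gave a proof, using Temperley–Lieb representation theory and computer-assisted estimates. To our knowledge, the real chromatic roots of triangulations were not known to be dense in any interval.

### New results

**Theorem 1.** *The real chromatic roots of 4-connected plane triangulations are dense in $[w,4]$.*

Thus the whole interval that Woodall conjectured to be root-free is densely filled. The theorem also contains Beraha's conjecture for all $n\ge6$, with approach from both sides. The cases $n\le5$ are classical, using $K_3$ and the bipyramids.

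Combining Theorem 1 with the results of [J1] and [Th] just quoted gives Thomassen's conjecture.

**Corollary 2.** *The closure of the set of real chromatic roots of planar graphs meets $(-\infty,4]$ in exactly $\{0,1\}\cup[32/27,4]$.*

Next we settle the conjecture of Perrett and Thomassen.

**Theorem 3.** *Let $q\le4$ be real. Then $P(G,q)\ge0$ for every planar graph $G$ if and only if*
$$q\in\{0,\,1,\,2,\,3,\,\varphi+2,\,4\}.$$
*At every other $q\in[w,4]$, some 4-connected plane triangulation has $P(T,q)<0$. In particular, $\varphi+2$ is the only number below 4 at which all planar chromatic polynomials are positive.*

Both theorems come from one structural statement. The colourings of a triangulated quadrilateral $D$ are described by a vector $t(D)$ of three polynomials in $q$. This vector, and the class of *chordless quads*, are defined in Section 2. Call $q$ **universal** if the positive multiples of the vectors $t(D)(q)$, over all chordless quads $D$, are dense in $\mathbb R^3$.

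**Theorem 4.** *A number $q\in[w,4]$ is universal if and only if $q\notin\{3,\varphi+2,4\}$.*

So, apart from these three values, every homogeneous polynomial identity or non-strict inequality satisfied by all the vectors $t(D)(q)$ holds on all of $\mathbb R^3$.

Our last result concerns $q\ge4$ as well. Salas and Sokal [SS, Conjecture 7.5] conjectured that bipartite planar graphs have $P(G,q)>0$ for all $q\ge B_5$. We know of no earlier zero-free half-line for this class beyond the Birkhoff–Lewis range $[5,\infty)$.

**Theorem 5.** *If $G$ is planar and bipartite, then $P(G,q)>0$ for every real $q\ge4$, and for $q=B_n$ for every $n\ge4$.*

Replacing "bipartite" by "3-colourable" here would already give the full Birkhoff–Lewis conjecture; see [SS, §7.3].

### Method and credit

The linear relation for a ring of four vertices goes back to [BL]. We use it in the form developed in [M, §2], where gluing quadrilaterals multiplies their vectors coordinatewise. We also take from [M] the observation that high powers of rotated fans approach an exponential curve. That paper uses one half of the curve, for $q\ge\varphi+2$.

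Our starting point is that both halves can be reached. The closure of the set of realizable directions is therefore invariant under a one-parameter *group*. One $3\times3$ matrix computation then shows that it is invariant under $SL_3(\mathbb R)$.

Dense subgroups generated by Potts-model operators were used in complexity theory by Aharonov, Arad, Eban and Landau [AAEL]. Producing roots by balancing two exponentials is a familiar device [Th, So]. The proof of Theorem 5 combines the height representations of [BKW, Pa] with a parity argument. No computer calculation is needed.

## 2. Quads and their vectors

Throughout, put
$$a=q-2,\qquad g=a^2+a-1=q^2-3q+1 .$$
For $q\ge w$ we have $a>1/\varphi$ and $g>0$. Products and powers of vectors are taken coordinatewise, and $\mathbf 1=(1,1,1)$.

A **quad** is a graph drawn in a closed disc, with boundary a labelled 4-cycle $(l,x,r,y)$, such that:

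- every inner face is a triangle;
- every 3-cycle bounds an inner face;
- the *poles* $l$ and $r$ are not adjacent.

It is **chordless** if $x$ and $y$ are also non-adjacent. We use four constructions.

**Fans.** The fan $F_k$, for $k\ge1$, is a path of length $k$ from $x$ to $y$, with both poles joined to every vertex of the path.

**Products.** The product $DD'$ is obtained by identifying the path $(l,y,r)$ of $D$ with the path $(l,x,r)$ of $D'$. Every 3-cycle of $DD'$ lies in one factor, so $DD'$ is a chordless quad. Note that $F_k=F_1^k$.

**Rotation.** If $D$ is chordless, its rotation $D^*$ is obtained by shifting the boundary labels one step. It is again a chordless quad.

**Closure.** Suppose $D$ is a product of at least four quads. Its closure $\widehat D$ is the triangulation of the sphere obtained by identifying its paths $(l,x,r)$ and $(l,y,r)$.

In $\widehat D$, a cycle that avoids the poles and does not lie in one factor passes through every factor, so it has length at least four. A triangle through a pole lies in the factor containing its opposite edge. Thus $\widehat D$ is simple, has at least six vertices, and has no separating triangle. Such a triangulation is 4-connected.

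**Lemma 6.** *For each quad $D$ there are unique polynomials $u,u^*,d$ in $q$ with the following property. For every integer $q\ge4$, a proper $q$-colouring $c$ of the boundary cycle has exactly*
$$u\,[c_x=c_y]+u^*\,[c_l=c_r]+d \tag{1}$$
*extensions to a proper colouring of $D$. Here brackets denote indicators.*

*Proof.* Apply inclusion–exclusion to the non-boundary edges. A set $A$ of such edges contributes zero unless $c$ is constant on the boundary vertices of each component of $(V(D),A)$. In that case it contributes $(-1)^{|A|}q^{j}$, where $j$ is the number of components with no boundary vertex.

If a component contains consecutive boundary vertices, the contribution is zero. By planarity, there cannot be two distinct components, one joining $l$ to $r$ and the other joining $x$ to $y$. This leaves the three kinds of term in (1). They are linearly independent functions of $c$, which gives uniqueness. ∎

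Define
$$t(D)=(u,v,e),\qquad v=u+ad,\qquad e=u+(a+1)(u^*+d). \tag{2}$$

**Lemma 7.** *We have $t(DD')=t(D)\,t(D')$ and*
$$t(F_k)=\big((-1)^k,\ (a-1)^k,\ a^k\big). \tag{3}$$
*If $t(D)=(u,v,e)$ and the closure is defined, then*
$$P(\widehat D,q)=q\,\big(gu+(a+1)v+e\big). \tag{4}$$
*For chordless $D$ we have $t(D^*)=R\,t(D)$, where $R^2=I$ and*
$$R=\frac{M}{a(a+1)},\qquad 
M=\begin{pmatrix}1&-(a+1)&a\\ -g&a^2-1&a\\ ag&a(a+1)&a\end{pmatrix}. \tag{5}$$

*Proof.* It suffices to treat integers $q\ge4$. Fix the colours of the poles, and regard (1) as a matrix indexed by $(c_x,c_y)$. Let $J$ denote an all-ones matrix.

If $c_l\ne c_r$, the matrix is $uI+dJ$, of order $a$. If $c_l=c_r$, it is $uI+(u^*+d)J$, of order $a+1$. Both act as $u$ on vectors with sum zero. On constant vectors they act as $v$ and $e$ respectively.

Gluing quads multiplies these matrices, so $t$ is multiplicative. For $F_1$ the count (1) is $1-[c_x=c_y]$, which gives (3). Taking traces and summing over the colours of the poles gives
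$$P(\widehat D,q)=q(q-1)\big(v+(q-3)u\big)+q\big(e+(q-2)u\big),$$
which is (4).

Finally, rotation exchanges $u$ and $u^*$ and fixes $d$, so it is an involution. Substituting $d=(v-u)/a$ and $u^*=(e-u)/(a+1)-d$ gives (5). ∎

Now fix a real $q\in[w,4]$. Let $K\subseteq\mathbb R^3$ be the topological closure of
$$\{\lambda\, t(D)(q):\ \lambda>0,\ D\text{ a chordless quad}\},$$
and put $K^{\pm}=K\cup(-K)$. Thus $q$ is universal exactly when $K=\mathbb R^3$.

By Lemma 7 and continuity, both $K$ and $K^\pm$ are closed under coordinatewise products, under $R$, and under multiplication by $t(F_1)$.

## 3. One suitable vector gives universality

**Proposition 8.** *Let $q\in[w,4]$ with $q\ne3,\varphi+2$. Suppose that $K^\pm$ contains a vector $(u,v,e)$ with*
$$|v|<|u|<|e|\qquad\text{and}\qquad ue<0. \tag{6}$$
*Then $q$ is universal.*

*Proof.* Let
$$\Gamma=\{T\in GL_3(\mathbb R):TK=K\}.$$
Since $K$ is closed, $\Gamma$ is a closed subgroup. By the closed subgroup theorem,
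$$\mathfrak g=\{Z:\ \exp(sZ)\in\Gamma\text{ for all }s\in\mathbb R\}$$
is a Lie algebra of matrices. The group $\Gamma$ contains the positive scalars and the involution $R$.

**Step 1: a one-parameter subgroup.** Put $\varepsilon_k=(u/e)^k$ and $\eta_k=(v/e)^k$. By (6), the numbers $\varepsilon_k$ tend to zero and alternate in sign, and $\eta_k=o(\varepsilon_k)$.

The vector $(\varepsilon_k,\eta_k,1)$ lies in $K^\pm$. Hence so does
$$y_k=(a+1)R(\varepsilon_k,\eta_k,1)=\mathbf 1+\varepsilon_kh+o(\varepsilon_k),\qquad h=\tfrac1a(1,-g,ag).$$
Therefore all positive even powers of $y_k$ lie in $K$.

Given a real $s\neq0$, let $k\to\infty$ through the indices for which $\varepsilon_k$ has the sign of $s$. Put $n_k=\lfloor s/(2\varepsilon_k)\rfloor$, which tends to $+\infty$. Taking logarithms in each coordinate shows that
$$y_k^{2n_k}\longrightarrow\big(\exp(sh_1),\exp(sh_2),\exp(sh_3)\big).$$
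This limit lies in $K$. With $H=\operatorname{diag}(h)$, it follows that $\exp(sH)K\subseteq K$. Since this holds for both $s$ and $-s$, equality holds. Thus $H\in\mathfrak g$.

**Step 2: the Lie algebra.** As $I\in\mathfrak g$, we have
$$X=\frac{aH-I}{a+1}=\operatorname{diag}(0,\,-a,\,a^2-1)\in\mathfrak g .$$
As $R\in\Gamma$, also $N=a(a+1)RXR\in\mathfrak g$. The formula
$$(MXM)_{ij}=-aM_{i2}M_{2j}+(a^2-1)M_{i3}M_{3j}$$
gives
$$N=\begin{pmatrix}
g(a^2-a-1)&(a+1)(a^2-1)&a^2\\
(a^2-1)g&a^2-1&0\\
a^2g&0&-a
\end{pmatrix}.$$
Since $a>0$, $a\ne1$ and $g>0$, the matrix $N$ is the sum of a diagonal matrix and nonzero multiples of the matrix units $E_{12},E_{21},E_{13},E_{31}$.

The linear map $Z\mapsto[X,Z]$ preserves $\mathfrak g$. It multiplies these five summands by
$$0,\quad a,\quad -a,\quad 1-a^2,\quad a^2-1$$
respectively. For $a>0$, two of these numbers coincide only if $a^2=1$ or $a^2-1=\pm a$. This means $a\in\{1,\varphi,1/\varphi\}$, and all three values are excluded by hypothesis.

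By Lagrange interpolation, each summand is obtained from $N$ by applying a polynomial in this linear map. So each summand belongs to $\mathfrak g$.

Thus $\mathfrak g$ contains $E_{12},E_{21},E_{13},E_{31}$, and also $E_{23}=[E_{21},E_{13}]$ and $E_{32}=[E_{31},E_{12}]$. Hence $\Gamma$ contains every elementary matrix $I+sE_{ij}$ with $i\neq j$, and so contains $SL_3(\mathbb R)$. This group is transitive on nonzero vectors, and $K$ contains a nonzero vector. Therefore $K=\mathbb R^3$. ∎

The two non-integer coincidences in Step 2 occur at $q=\varphi+1$ and $q=\varphi+2$. These are exactly the two values linked by Tutte's golden identity [Tu].

**Corollary 9.** *Every $q\in(3,4)$ other than $\varphi+2$ is universal.*

*Proof.* Here $1<a<2$, so $t(F_3)=(-1,(a-1)^3,a^3)$ satisfies (6). ∎

Corollary 9 and Section 5 already suffice for the conjectures of Thomassen, of Perrett and Thomassen, and of Beraha. The next section extends universality below 3.

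## 4. Universality on $[w,3)$

For $q\in[w,3)$ the first coordinate of every fan is the largest in absolute value, so we need another source of vectors satisfying (6). Put
$$b=3-q=1-a,\qquad \rho=ab/2.$$
Then $0<b\le b_0$, where $b_0=3-w$ satisfies $b_0^3+3b_0=1$. In particular $b_0<0.3222$, and $b<a<1$.

**Lemma 10.** *If $K^\pm$ contains a vector $Y=(1,v,e)$ with $v>b$ and $|e|\le\rho$, then $q$ is universal.*

*Proof.* Multiplying repeatedly by $-t(F_1)=(1,b,-a)$, we may assume that $b<v\le1$. Write $MY=(u',v',e')$. Since $|2ae|\le a^2b$ and $a>1/2$, formula (5) gives
$$
\begin{aligned}
e'-u'&=(a+1)^2(v-b)>0,\\
e'+u'&=1+ag-(1-a^2)v+2ae\ \ge\ a^2+ag-a^2b>0,\\
e'-v'&=(a+1)(g+v)>0,\\
e'+v'&=-bg+(a+1)(2a-1)v+2ae\ >\ a^2b-a^2b=0 .
\end{aligned}\tag{7}
$$
So $z=RY\in K^\pm$ satisfies $|z_1|,|z_2|<|z_3|$.

We can arrange that also $z_1\ne0$. For real $s$, let $U_s=(1,\,1+as,\,1+(a+1)s)$. By (5),
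$$RU_s=\big(0,\ as,\ (a+1)(1+s)\big),\qquad \big(R(U_sU_{s'})\big)_1=ss'.$$
Suppose $z_1=0$. Then $Y=U_s$ for some $s$, and $s\ne0$ because $|e|<1$. In particular $z_2\neq0$.

High powers of $z$ are then nonzero multiples of $RU_{s'}$, with $s'\ne0$ arbitrarily small. Hence $U_{s'}\in K^\pm$ for such $s'$. Replace $z$ by $R(U_sU_{s'})$. Its first coordinate is nonzero, and its third coordinate is still strictly dominant when $s'$ is small.

Now put $L=|z_3/z_1|>1$. Since $b<a<1$, for large $m$ there are positive integers $k$ of both parities with
$$L^mb^k<1<L^ma^k .$$
For any such $k$, the vector $z^m\,t(F_1)^k\in K^\pm$ satisfies the first condition in (6). One of the two parities gives the second condition. Proposition 8 applies. ∎

**Proposition 11.** *Every $q\in[w,3)$ is universal.*

*Proof.* By (3) and (5),
$$t(F_3^*)=(-2b,\ 1-2b-b^3,\ ab^2).$$
So $K^\pm$ contains
$$C=(1,-p,-\rho),\qquad p=\frac{1-2b-b^3}{2b}.$$
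The function $p$ decreases with $b$. It equals $1/2$ at $b_0$ and exceeds $0.56$ at $b=0.31$. If $b\le0.31$, then $p^2>0.31\ge b$, and Lemma 10 applies to $C^2$.

Suppose now that $0.31\le b\le b_0$. Then
$$0.677\le a\le0.69,\quad g\ge0.137,\quad 1-a^2\ge0.523,\quad p\ge\tfrac12,\quad \rho\le0.11,\quad a\rho\ge0.072 .$$

Let $Y=(1,v,e)\in K^\pm$ with $0<v\le b$ and $|e|\le\rho$. The first coordinate of $MY$ is
$$\Delta=1-(a+1)v+ae\ \ge\ a^2-a\rho>0 .$$
Hence $K^\pm$ contains $Y^+=C\cdot(MY)/\Delta=(1,v^+,e^+)$, where
$$v^+=p\,\frac{g+(1-a^2)v-ae}{\Delta},\qquad e^+=-a\rho\,\frac{g+(a+1)v+e}{\Delta}.$$
Both numerators are positive, because $g>\rho$. Since $v\le b$, the identity in the first line of (7) gives $a(g+(a+1)v+e)\le\Delta$. Thus $v^+>0$ and $|e^+|\le\rho$.

Start from $Y_1=C^2$, and put $Y_{j+1}=Y_j^+$ as long as the second coordinate of $Y_j$ is at most $b$. By Lemma 10, it suffices to show that this process stops.

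Suppose $v\ge v_0$ and $e_-\le e\le e_+$. Put $\sigma=0.69\,e_+$ if $e_+>0$, and $\sigma=0.677\,e_+$ otherwise, so that $ae\le\sigma$. Then
$$\Delta\le1-1.677v_0+\sigma,\qquad v^+\ge\frac{0.137+0.523v_0-\sigma}{2\Delta},\qquad e^+\le-0.072\,\frac{0.137+1.677v_0+e_-}{\Delta}.$$
If the process has not stopped earlier, these inequalities give the following bounds in turn.

| $j$ | $v\ge$ | $e\ge$ | $e\le$ | $\Delta\le$ |
|---|---|---|---|---|
| 1 | $0.25$ | $0$ | $0.013$ | $0.590$ |
| 2 | $0.219$ | $-0.11$ | $-0.067$ | $0.588$ |
| 3 | $0.252$ | $-0.11$ | $-0.048$ | $0.545$ |
| 4 | $0.276$ | $-0.11$ | $-0.059$ | $0.498$ |
| 5 | $0.3225$ | | | |

Since $0.3225>b_0$, the process stops at $Y_5$ at the latest. ∎

## 5. Negative values and dense roots

### Proof of Theorems 3 and 4

Let $q\in[w,4]$ be universal, and let $D$ be a chordless quad with $t(D)=(u,v,e)$. By (3) and (4), the closure of $DF_4$ has chromatic polynomial
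$$q\big(gu+(a+1)(a-1)^4v+a^4e\big).$$
This is a nonzero linear form in $(u,v,e)$, so by universality it is negative for some $D$. Thus some 4-connected plane triangulation has a negative value at $q$.

This is impossible at $q=3$ and $q=4$, where $P$ counts colourings. It is impossible at $\varphi+2$ by Tutte's theorem. So these three values are not universal. All other values in $[w,4]$ are universal, by Corollary 9 and Proposition 11. This proves Theorem 4, and Theorem 3 for $q\ge w$.

For smaller $q$, the chromatic polynomials of $K_1,K_2,K_3,K_4$ are negative on $(-\infty,0)$, $(0,1)$, $(1,2)$, $(2,3)$ respectively. At $0,1,2,3$, every chromatic polynomial is nonnegative and that of $K_4$ vanishes. This completes the proof of Theorem 3. ∎

### Proof of Theorem 1

Let $\mathcal I\subset(w,4)$ be a nonempty open interval. We find a root in $\mathcal I$. After shrinking $\mathcal I$, we may assume that it contains neither $3$ nor $\varphi+2$.

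Choose $q_0\in\mathcal I$. By Theorem 4, there is a chordless quad $D$ such that a positive multiple of $t(D)(q_0)$ is as close as we wish to
$$\big(1,\ 0,\ (q_0-2)^{-1/2}\big).$$
Fix such a $D$, write $t(D)=(u,v,e)$, and let $q$ vary. If the approximation is close enough, then on an open subinterval $\mathcal I'$ containing $q_0$ we have
$$u\ne0,\qquad |v/u|<1,\qquad e/u=a^{-\gamma(q)},$$
where $\gamma$ is continuous and $0<\gamma<1$.

The function $\gamma$ is not constant on $\mathcal I'$. Indeed, $e/u$ is a rational function of $a$, and a non-integer power of $a$ does not agree with a rational function on any interval. Ratios of odd integers are dense in $\mathbb R$, so there are $q_1,q_2\in\mathcal I'$ and odd positive integers $k,m$ with
$$\gamma(q_1)<k/m<\gamma(q_2).$$

For odd $n\ge3$, let $T_n$ be the closure of $D^{mn}F_{kn}$. It is a 4-connected plane triangulation. As $kn$ is odd, (3) and (4) give, on $\mathcal I'$,
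$$\frac{P(T_n,q)}{q\,u^{mn}}=-g+(q-1)\Big((v/u)^m(q-3)^k\Big)^n+\Big(a^{\,k-m\gamma(q)}\Big)^n .$$

The middle term tends to zero as $n\to\infty$. The number $a^{k-m\gamma(q)}$ is less than 1 at one of $q_1,q_2$ and greater than 1 at the other, because $a-1$ has constant sign on $\mathcal I$. So the right side tends to $-g<0$ at one point and to $+\infty$ at the other.

For large odd $n$, the intermediate value theorem gives a root of $P(T_n,q)$ between $q_1$ and $q_2$. ∎

## 6. Bipartite planar graphs

We now prove Theorem 5. We may assume that $G$ is connected and has at least one edge. Embed it in the sphere, with vertex set $V$, edge set $E$ and face set $\Phi$.

Put $\delta=\sqrt q$. Define a set $S$ of heights, with positive weights $\mu_j$, as follows.

- If $q\ge4$, take $S=\mathbb Z$ and $\mu_j=z^j$, where $z>0$ and $z+z^{-1}=\delta$.
- If $q=B_n$ with $n\ge4$, take $S=\{1,\dots,n-1\}$ and $\mu_j=\sin(j\pi/n)$.

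In both cases $1,2,3\in S$, and
$$\sum_{i\in S,\ |i-j|=1}\mu_i=\delta\mu_j\qquad(j\in S). \tag{8}$$

Fix a face $f_0$. A *height function* is a map $h:V\cup\Phi\to S$ such that $h(f_0)=2$, and $|h(x)-h(f)|=1$ whenever the vertex $x$ lies on the face $f$. There are finitely many height functions, and each gives every face an even height.

For an edge $xy$ with faces $f,f'$ on its two sides (possibly $f=f'$), put
$$\omega_{xy}(h)=\frac{[h(f)=h(f')]}{\mu_{h(f)}}-\frac{[h(x)=h(y)]}{\delta\,\mu_{h(x)}} .$$

The next identity is a form of the height representations of the Potts model [BKW, Pa]. It does not require $G$ to be bipartite.

**Lemma 12.**
$$P(G,q)=\frac{\delta^{|V|}}{\mu_2^{2}}\ \sum_h\ \prod_{s\in V\cup\Phi}\mu_{h(s)}\ \prod_{xy\in E}\omega_{xy}(h). \tag{9}$$

*Proof.* Expand the product over edges, and let $A$ be the set of edges at which the second term of $\omega$ is chosen. Let $(V,A)$ have $k$ components. Let the graph on $\Phi$ formed by the duals of the edges in $E\setminus A$ have $k^*$ components. Call all these components *clusters*. Euler's formula gives
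$$k^*=|A|-|V|+k+1.$$
The height functions that contribute for this $A$ are those constant on each cluster.

Thicken the clusters until they tile the sphere. The boundaries are disjoint simple closed curves, so the adjacency graph of the clusters is a tree with $k+k^*-1$ edges. Two clusters are adjacent exactly when one contains a vertex incident with a face in the other.

A cluster $Q$ thickens to a sphere with $\deg Q$ holes. Its number of vertices minus its number of edges is therefore $2-\deg Q$. Hence the contribution of $A$ to the sum in (9) is
$$(-1/\delta)^{|A|}\sum_h\prod_Q\mu_{h(Q)}^{\,2-\deg Q}.$$

Root the tree at the cluster containing $f_0$. The product over clusters equals
$$\mu_2^2\prod_{Q\ne\text{root}}\frac{\mu_{h(Q)}}{\mu_{h(\text{parent of }Q)}}.$$
Summing over heights from the leaves towards the root, using (8), gives $\mu_2^2\,\delta^{k+k^*-1}$.

So $A$ contributes
$$(-1)^{|A|}\delta^{|V|-|A|+k+k^*-1}=(-1)^{|A|}q^{k}$$
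to the right side of (9). Summing over $A$ gives Whitney's expansion of $P(G,q)$. ∎

*Proof of Theorem 5.* Fix a height function $h$, and consider an edge $xy$ between faces $f$ and $f'$.

- If $h(f)=h(f')$, then $\omega_{xy}(h)\ge0$, because $\mu_{h(f)}\le\delta\mu_{h(x)}$ by (8).
- If $h(f)\ne h(f')$, these two heights differ by 2, and both $h(x)$ and $h(y)$ equal their mean. Then $\omega_{xy}(h)<0$.

Let $\Phi_0$ be the set of faces whose height is divisible by 4. The edges of negative weight are precisely those with exactly one side in $\Phi_0$. Their number is congruent modulo 2 to the sum of the lengths of the faces in $\Phi_0$. As $G$ is bipartite, every face has even length. So the number of negative factors is even, and every term of (9) is nonnegative.

Finally, give every face height 2, and give the two colour classes of $G$ heights 1 and 3. For this height function every edge has weight $1/\mu_2$, so its term is positive. Hence $P(G,q)>0$. ∎

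## 7. What remains open

We have not settled the Birkhoff–Lewis conjecture for general planar graphs. By Corollary 2, that conjecture is now equivalent to the statement that the closure of the real chromatic roots of planar graphs is exactly $\{0,1\}\cup[32/27,4]$, given the Four Colour Theorem.

For triangulations, the closure of the roots below 4 is now determined except on $(2.5466\ldots,w)$. We do not claim that $w$ is the optimal lower endpoint in Theorem 1.

## References

[AAEL] D. Aharonov, I. Arad, E. Eban and Z. Landau, *Polynomial quantum algorithms for additive approximations of the Potts model and other points of the Tutte plane*, arXiv:quant-ph/0702008.

[BKW] R. J. Baxter, S. B. Kelland and F. Y. Wu, *Equivalence of the Potts model or Whitney polynomial with an ice-type model*, J. Phys. A 9 (1976), 397–406.

[BL] G. D. Birkhoff and D. C. Lewis, *Chromatic polynomials*, Trans. Amer. Math. Soc. 60 (1946), 355–451.

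[J1] B. Jackson, *A zero-free interval for chromatic polynomials of graphs*, Combin. Probab. Comput. 2 (1993), 325–336.

[J2] B. Jackson, *Zeros of chromatic and flow polynomials of graphs*, J. Geom. 76 (2003), 95–109; arXiv:math/0205047.

[M] R. Mactabi, *Planar disk filters and real chromatic roots at Beraha numbers*, arXiv:2610.23989.

[Pa] V. Pasquier, *Two-dimensional critical systems labelled by Dynkin diagrams*, Nuclear Phys. B 285 (1987), 162–172.

[PT] T. J. Perrett and C. Thomassen, *Density of chromatic roots in minor-closed graph families*, Combin. Probab. Comput. 27 (2018), 988–998.

[R] G. F. Royle, *Planar triangulations with real chromatic roots arbitrarily close to 4*, Ann. Comb. 12 (2008), 195–210.

[SS] J. Salas and A. D. Sokal, *Transfer matrices and partition-function zeros for antiferromagnetic Potts models. I*, J. Stat. Phys. 104 (2001), 609–699; arXiv:cond-mat/0004330.

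[So] A. D. Sokal, *Chromatic roots are dense in the whole complex plane*, Combin. Probab. Comput. 13 (2004), 221–261.

[SX] R. Shrock and Y. Xu, *Chromatic polynomials of planar triangulations, the Tutte upper bound, and chromatic zeros*, arXiv:1110.5883.

[Th] C. Thomassen, *The zero-free intervals for chromatic polynomials of graphs*, Combin. Probab. Comput. 6 (1997), 497–506.

[Tu] W. T. Tutte, *The golden ratio in the theory of chromatic polynomials*, Ann. New York Acad. Sci. 175 (1970), 391–402.

[W] D. R. Woodall, *A zero-free interval for chromatic polynomials*, Discrete Math. 101 (1992), 333–341.
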